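# Matrix-valued classical pairs for arbitrary K-types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Pruijssen and Román showed that the lowest spherical functions of a multiplicity-free $K$-type, on a compact Gelfand pair of rank one, satisfy a first-order system $x(1-x)\Psi_0'=\Psi_0(S+xR)$. This system turns the Casimir operator into a matrix hypergeometric operator. We remove the multiplicity-free hypothesis for every rank one pair except $(G_2,SU(3))$, and prove that it cannot be removed for that pair. We also determine the local exponents. For simply connected compact symmetric spaces of any rank and arbitrary $K$-types, we obtain a first-order system with polynomial coefficients, matrix orthogonal polynomials, and a product formula for the determinant of the weight.

## 1. Setting and results

### 1.1. Spherical functions

Let $G$ be a compact simply connected Lie group and $K$ a closed connected subgroup. Fix an invariant inner product on $\mathfrak g$, and let $\Omega=-\Delta$ be the Casimir operator. Let $\mathcal R_\lambda$ be the space of matrix coefficients of the irreducible module $V_\lambda$. Then $\Omega$ acts on $\mathcal R_\lambda$ by a scalar $\Omega_\lambda$. Put $\mathcal R=\bigoplus\mathcal R_\lambda$.

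Let $(\tau,V)$ and $(\tau',V')$ be **arbitrary** finite-dimensional unitary representations of $K$. Let $E$ be the space of functions $\Phi:G\to\operatorname{Hom}(V',V)$ with entries in $\mathcal R$ such that
$$\Phi(k_1gk_2)=\tau(k_1)\Phi(g)\tau'(k_2)\qquad(k_1,k_2\in K).$$
We assume $E\ne0$. There is an $L^2$-orthogonal decomposition $E=\bigoplus E_\lambda$. Here $E_\lambda$ is spanned by the functions $g\mapsto\sigma g\iota$, where $\iota:V'\to V_\lambda$ and $\sigma:V_\lambda\to V$ are $K$-maps. We call $\Phi$ *elementary* if it lies in a single $E_\lambda$. The space $E$ is a module over $E^0=\mathcal R^{K\times K}$.

The *rank one pairs* are the symmetric pairs of rank one, $(Spin(7),G_2)$ and $(G_2,SU(3))$. For a symmetric or rank one pair, let $\mathfrak a\subset\mathfrak k^\perp$ be maximal abelian and let $M=Z_K(\mathfrak a)$. Each $\Phi\in E$ is determined by its restriction to $\exp\mathfrak a$. This restriction takes values in
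$$H=\operatorname{Hom}_M(V',V),$$
which we equip with the Hilbert–Schmidt inner product. Put $N=\dim H$. We regard an $N$-tuple $\Psi$ of elements of $E$ as an $N\times N$ matrix function with these columns.

In rank one, write $\mathfrak a=\mathbb RX$, $a_t=\exp tX$ and $z=e^{\mathrm it}$. Let $\mathfrak g_j\subset\mathfrak g_{\mathbb C}$ be the subspace on which $\operatorname{Ad}(a_t)=z^j$. We scale $X$ as in the table, and then scale the inner product so that $|X|=1$.

| pair | $j>0$ with $\mathfrak g_j\neq0$ | $p$ |
|---|---|---|
| symmetric | $2$, or $1,2$ | $2$ |
| $(Spin(7),G_2)$ | $1,2$ | $3/2$ |
| $(G_2,SU(3))$ | $1,2,3$ | $2$ |

We use the following standard facts [HvP, §3], [vPR, §2 and Table 2].

- $\mathfrak g_0=\mathfrak m_{\mathbb C}\oplus\mathbb CX$ and $\mathfrak g_{\mathbb C}=\mathfrak k_{\mathbb C}\oplus\mathbb CX\oplus\mathfrak n$, where $\mathfrak n=\bigoplus_{j>0}\mathfrak g_j$.
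- The points $a_t$, $0\le t\le\pi/p$, represent $K\backslash G/K$. The interior points have stabilizer $M$, and $a_{2\pi/p}\in K$.
- $E^0=\mathbb C[x]$, where $x(a_t)=\cos^2(pt/2)$. Haar measure pushes forward to a multiple of a Jacobi measure $(1-x)^\alpha x^\beta dx$.

### 1.2. Previous results

Suppose that $\tau=\tau'$ is irreducible and $\operatorname{Ind}_K^G\tau$ is multiplicity free. In rank one, Heckman and van Pruijssen [HvP] constructed matrix orthogonal polynomials from $E$, using a case-by-case study of branching rules. Van Pruijssen and Román [vPR, Theorem 3.3, Corollaries 3.4 and 3.6] then proved the first-order equation. They deduced the hypergeometric form of $\Omega$, and that $\det\Psi_0$ is a constant times unspecified powers of $x$ and $1-x$. Their introduction says that the construction would not work for more general $K$-types.

In higher rank, van Pruijssen [vP] gave examples. Koelink, van Pruijssen and Román [KvPR] developed the differential equations for symmetric pairs, assuming multiplicity freeness and two further conditions. Pezzini and van Pruijssen [PvP] obtained freeness of $E$ and orthogonal polynomials for strictly indecomposable multiplicity-free systems with $E^0$ a polynomial ring. Explicit rank two families appear in [KL], and quantum analogues in [MS]. All these constructions of matrix orthogonal polynomials assume multiplicity one.

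Without that assumption, abstract freeness results are classical. Richardson [Ri] proved that the coordinate ring of a simply connected symmetric variety is free over its $K$-invariants. Baumann [Ba] gave a constructive proof in the group case. These results do not give the degree bounds needed for a hypergeometric operator.

### 1.3. New results

We first define the local exponents. For $a\in\exp\mathfrak a$, the group $K_a=K\cap a^{-1}Ka$ acts on the slice $\mathfrak s_a=(\mathfrak k+\operatorname{Ad}(a^{-1})\mathfrak k)^\perp$. It acts on $\operatorname{Hom}(V',V)$ by $g\cdot h=\tau(aga^{-1})h\tau'(g)^{-1}$.

Call $a$ a *wall point* if $\mathfrak s_a=\mathfrak s^0\oplus\mathfrak s^1$, where $K_a$ is trivial on $\mathfrak s^0$ and transitive on the unit sphere of $\mathfrak s^1$, and some unit vector $Y\in\mathfrak a\cap\mathfrak s^1$ has stabilizer $M$. In rank one, $e$ and $a_{\pi/p}$ are wall points. With $\mathcal H^j$ denoting harmonic polynomials of degree $j$, put
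$$n_j(a)=\dim\big(\mathcal H^j(\mathfrak s^1)\otimes\operatorname{Hom}(V',V)\big)^{K_a},\qquad n(a)=\sum_j j\,n_j(a).$$

**Theorem 1.** *Let $(G,K)$ be a rank one pair other than $(G_2,SU(3))$, and let $\tau,\tau'$ be arbitrary. There are $N\times N$ matrix functions $\Psi_d$, $d\ge0$, whose columns are elementary and together form an orthonormal basis of $E$, with the following properties. Write $\Omega\Psi_d=\Psi_d\Lambda_d$, with $\Lambda_d$ diagonal.*

*(a) $\Psi_d=\Psi_0Q_d(x)$, where $Q_d$ is a matrix polynomial of degree $d$ with invertible leading coefficient.*

*(b) There are constant matrices $R,S$ with*
$$x(1-x)\,\partial_x\Psi_0=\Psi_0\,(S+xR).\tag{1}$$

*(c) The $Q_d$ are orthogonal for the weight $W=(1-x)^\alpha x^\beta\Psi_0^*\Psi_0$, which is positive definite on $(0,1)$. The operator*
$$D=x(1-x)\partial_x^2+\big[\beta+1+2S-x(\alpha+\beta+2-2R)\big]\partial_x-p^{-2}\Lambda_0$$
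*is symmetric for $W$, and $DQ_d=-p^{-2}Q_d\Lambda_d$. Thus $(W,D)$ is a matrix-valued classical pair.*

*(d) The matrices $R$, $S$ and $R+S$ are diagonalizable. The eigenvalues of $S$ and of $-(R+S)$ are the numbers $j/2$, with multiplicities $n_j(a_{\pi/p})$ and $n_j(e)$ respectively. For some $c>0$,*
$$\det(\Psi_0^*\Psi_0)=c\,x^{n(a_{\pi/p})}(1-x)^{n(e)}.$$

For the quaternionic projective spaces, the Cayley plane and $Spin(7)/G_2$, the earlier theorem covers only highest weights on certain faces of dimension at most two. Theorem 1 covers the whole dominant cone. For example, the $128$-dimensional representation of $Spin(9)\subset F_4$ restricts to $M$ as $1+7+2\cdot8+21+35+48$. It now gives a classical pair of size $9$.

The exception in Theorem 1 is necessary.

**Theorem 2.** *Let $(G,K)=(G_2,SU(3))$, and let $\tau=\tau'$ be the adjoint representation of $K$. No $\mathbb C[x]$-basis of $E$ consisting of elementary functions satisfies an equation of the form (1).*

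For arbitrary rank we use the following hypothesis.

**(E)** $L^2(G/K)$ is multiplicity free, and its highest weights form a monoid $\mathbb N\omega_1+\dots+\mathbb N\omega_r$, where no fundamental weight occurs in two different $\omega_i$.

Such spaces are called *excellent* [Av]. All rank one pairs satisfy (E). So do all symmetric pairs: by the Cartan–Helgason theorem [He2, Ch. V, Theorem 4.1], the $\omega_i$ correspond to the white nodes of the Satake diagram, with nodes joined by an arrow taken together. Let $\phi_i\in\mathcal R_{\omega_i}$ be the zonal spherical function, and put $d\cdot\omega=\sum d_i\omega_i$.

For a symmetric pair, let $\Sigma_*$ be the set of positive restricted roots $\xi$ such that $2\xi$ is not a root. Our convention is that $\operatorname{ad}Z$ has eigenvalue $\mathrm i\xi(Z)$ on the root space, for $Z\in\mathfrak a$. The *singular hyperplanes* are $\xi(Z)=\pi l$, with $\xi\in\Sigma_*$ and $l\in\mathbb Z$.

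**Theorem 3.** *Assume (E), and let $\tau,\tau'$ be arbitrary.*

*(a) $E$ has a finite basis $\Psi_0=(\Phi_j)$ over the polynomial ring $E^0=\mathbb C[\phi_1,\dots,\phi_r]$, with $\Phi_j\in E_{\lambda_j}$. There are matrix polynomials $Q_d$, $d\in\mathbb N^r$, such that the $j$-th column of $\Psi_0Q_d(\phi)$ lies in $E_{\lambda_j+d\cdot\omega}$, and all these columns form an orthonormal basis of $E$.*

*(b) There are matrix polynomials $A_1,\dots,A_r$ with*
$$\nabla\phi_i\cdot\nabla\Psi_0=\Psi_0A_i(\phi).\tag{2}$$
*The matrix $\Psi_0^*\Psi_0$ is polynomial in $\phi$ and positive definite on the principal double cosets. The $Q_d$ are orthonormal for this weight and the image of Haar measure. They are eigenfunctions of the symmetric operator $D_0-2\sum_iA_i\,\partial/\partial\phi_i+\Lambda_0$, where $D_0=\Omega|_{E^0}$ and $\Lambda_0=\operatorname{diag}(\Omega_{\lambda_j})$.*

*(c) If $(G,K)$ is symmetric, then for some $c>0$,*
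$$\det(\Psi_0^*\Psi_0)(\exp Z)=c\prod_{\xi\in\Sigma_*}\Big(\sin\frac{\xi(Z)}2\Big)^{2n_{\xi,0}}\Big(\cos\frac{\xi(Z)}2\Big)^{2n_{\xi,1}}.$$
*Here $n_{\xi,l}=n(\exp Z')$ for a generic $Z'$ with $\xi(Z')=\pi l$.*

Theorem 2 shows that the $A_i$ cannot always be chosen of degree one. In Theorems 1 and 3 the columns are eigenfunctions of the whole centre of $U(\mathfrak g_{\mathbb C})$. We do not assert this for $U(\mathfrak g_{\mathbb C})^K$, which acts noncommutatively when there are multiplicities.

The main idea in Theorem 1 is to filter $H$ by the leading coefficients of elements of $E$. We show that the radial Casimir operator is also compatible with the *orthogonal complement* of this filtration. The proof needs no branching rules for $\tau$ or $\tau'$.

## 2. Local structure

The space $\mathcal R$ is dense in $C^\infty(G)$. Averaging over $K\times K$ shows that $E$ is dense in the space $E^\infty$ of smooth functions with the same equivariance. By the slice theorem, every smooth equivariant germ on a slice extends to an element of $E^\infty$.

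**Lemma 2.1.** *For each $g\in G$, the values $\Phi(g)$, $\Phi\in E$, fill the subspace of $\operatorname{Hom}(V',V)$ fixed by the stabilizer of $g$ in $K\times K$. If $\Psi$ is an $E^0$-basis of $E$ and $g$ is principal, then $\Psi(g)$ is a basis of that subspace.*

*Proof.* The first assertion holds for $E^\infty$, and hence for $E$ by density.

Take finitely many members $\Phi_j$ of $\Psi$. Their pointwise Gram matrix has entries in the domain $E^0$. If its determinant were identically zero, it would kill a nonzero vector $(f_j)$ over $E^0$. Then $|\sum f_j\Phi_j|^2=0$, a contradiction. So these members are pointwise independent at some principal point. Thus $\Psi$ has at most as many elements as the dimension of the fixed space at a principal point. Its values span that space at every such point. ∎

**Lemma 2.2.** *Let $a$ be a wall point, $Y$ the associated unit vector, and $\Psi$ an $E^0$-basis of $E$. As Taylor series in $s$,*
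$$\Psi(a\exp sY)=s^JU(s^2),$$
*where $U(0)$ is invertible, and $J$ is diagonalizable with eigenvalue $j$ of multiplicity $n_j(a)$ for each $j\in\mathbb N$. In particular, $\det\Psi(a\exp sY)$ vanishes to order exactly $n(a)$.*

*Proof.* The unit sphere of $\mathfrak s^1$ is $K_a/M$. By Frobenius reciprocity, evaluation at $Y$ is an isomorphism
$$\bigoplus_j\big(\mathcal H^j(\mathfrak s^1)\otimes\operatorname{Hom}(V',V)\big)^{K_a}\cong H.$$
Let $J$ act by $j$ on the $j$-th summand. Every equivariant polynomial on $\mathfrak s^1$ is a sum of equivariant harmonic polynomials times powers of the squared norm. Hence each $\Phi\in E^\infty$ has an expansion $\Phi(a\exp sY)=s^Jv_\Phi(s^2)$.

The map $\Phi\mapsto v_\Phi(0)$ is continuous, and it maps $E^\infty$ onto $H$ by the slice theorem. It therefore maps $E$ onto $H$. Since $v_{f\Phi}(0)=f(a)v_\Phi(0)$ for $f\in E^0$, the $N$ columns of $U(0)$ span $H$. ∎

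## 3. Rank one: expansions at infinity

In this section $(G,K)$ is any rank one pair. Put $\theta=z\partial_z=-\mathrm i\partial_t$ and $2\rho=\sum_{j>0}j\dim\mathfrak g_j$. Let $C_M$ be the Casimir operator of $M$, acting on $H$ through $\tau$.

The expansion and recursion below are those of Harish-Chandra's theory; see [CM]. We give a derivation that includes the non-symmetric pairs.

**Lemma 3.1.** *On restrictions to $\{a_t\}$ we have $\Omega=\theta^2+u(z)\theta+F(z)$. Here $u$ is a scalar rational function, $F$ is an $\operatorname{End}(H)$-valued rational function, and near $z=\infty$,*
$$u=2\rho+\sum_{j\ge1}u_jz^{-j},\qquad F=\sum_{j\ge0}F_jz^{-j},\qquad F_0=C_M.$$

*Proof.* Let $\mathfrak q=\mathfrak k\ominus\mathfrak m$ and $0<t<\pi/p$. The unit-speed curve $a_t$ is orthogonal to $Ka_tK$. The tangent space to $Ka_tK$ is the orthogonal sum of the $\mathfrak m$-directions and the space of velocities of the curves $\exp(sY)a_t\exp(sY')$, for $Y,Y'\in\mathfrak q$. After translation by $a_{-t/2}$ on both sides, such a velocity is
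$$\Theta_t(Y,Y')=\operatorname{Ad}(a_{-t/2})Y+\operatorname{Ad}(a_{t/2})Y'\in\mathfrak g_0^\perp.$$
The corresponding derivative of $\Phi$ is $\tau(Y)\Phi+\Phi\tau'(Y')$.

Choose an orthonormal basis of $\mathfrak q\oplus\mathfrak q$, and let $y_a:H\to\operatorname{Hom}(V',V)$ be the resulting derivative maps. Let $(g^{ab})$ be the inverse of the Gram matrix $\Theta_t^{T}\Theta_t$. Then $|d\Phi|^2=|\partial_t\Phi|^2+\langle\Phi,F\Phi\rangle$, where
$$F=C_M+\sum_{a,b}g^{ab}\,y_a^*y_b.\tag{3}$$
The radial density is proportional to $\delta=\det\Theta_t$. Integration by parts gives $\Omega=-\delta^{-1}\partial_t\,\delta\,\partial_t+F$. So $u=\theta\delta/\delta$.

Factor $z^{|j|/2}$ out of the $\mathfrak g_j$-component of $\Theta_t$. What remains is a polynomial in $z^{-1}$ with constant term $(Y,Y')\mapsto Y_{\bar{\mathfrak n}}+Y'_{\mathfrak n}$. This map is invertible, because $\mathfrak g_{\mathbb C}=\mathfrak k_{\mathbb C}\oplus\mathbb CX\oplus\mathfrak n$ and likewise for $\bar{\mathfrak n}$. Hence $g^{ab}=O(z^{-1})$, and $\delta$ is $z^{2\rho}$ times a polynomial in $z^{-1}$ with nonzero constant term. ∎

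The next lemma is the only place where $(G_2,SU(3))$ must be excluded.

**Lemma 3.2.** *Suppose $(G,K)\neq(G_2,SU(3))$. For each $j\geq 0$, the adjoint $F_j^*$ is a multiple of some $F_{j'}$ with $(p-1)j'\le j$.*

*Proof.* The Gram matrix is $\begin{pmatrix}1&C_t\\C_t^T&1\end{pmatrix}$, where $C_t=\operatorname{pr}_{\mathfrak q}\operatorname{Ad}(a_t)|_{\mathfrak q}$.

For a symmetric pair, $C_t$ is diagonal in a fixed basis, with entries $\cos t$ and $\cos2t$. The Laurent coefficients of $(g^{ab})$ are then real symmetric matrices. So $F_j^*=F_j$ by (3), and $p=2$.

For $(Spin(7),G_2)$ we have $M=SU(3)$ and $\mathfrak q_{\mathbb C}=\mathbf3\oplus\bar{\mathbf3}$. We choose the labels so that $\mathbf 3$ occurs in $\mathfrak g_{\mathbb C}$ as $\mathfrak g_1$ and $\mathfrak g_{-2}$. Then $C_t$ acts on the two summands by scalars $\gamma(t)$ and $\overline{\gamma(t)}$, where $\gamma$ is a combination of $z$ and $z^{-2}$. We have $\gamma(0)=1$. We also have $\gamma'(0)=0$, since $[X,\mathfrak k]\perp\mathfrak k$. Therefore
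$$\gamma=\tfrac13(2z+z^{-2}),\qquad1-|\gamma|^2=-\tfrac29z^3(1-z^{-3})^2.$$
Inverting the Gram matrix gives constant operators $T_0=T_0^*$ and $T$ with
$$F-C_M=\frac{T_0+\gamma T+\bar\gamma T^*}{1-|\gamma|^2}
=-\frac{9z^{-3}T_0+3(2z^{-2}+z^{-5})T+3(z^{-1}+2z^{-4})T^*}{2(1-z^{-3})^2}.$$
Thus $F_1=-\frac32T^*$, $F_2=-3T$ and $F_3=-\frac92T_0$. Every later $F_j$ is a multiple of one of these. So $F_0^*=F_0$, $F_1^*=F_2/2$, and for $j\ge2$ we can take $j'\le3$. Since $p-1=\frac12$, the lemma follows. ∎

Let $k(\lambda)\in\frac12\mathbb N$ be the largest eigenvalue of $\hat X=-\mathrm iX$ on $V_\lambda$. Its eigenspace is $V_\lambda^{\mathfrak n}$, an irreducible $M$-module $\nu(\lambda)$. The pair $(k(\lambda),\nu(\lambda))$ determines $\lambda$. Decompose $H$ into mutually orthogonal *blocks* $H(\nu)$, consisting of maps between $\nu$-isotypic components.

Let $\Pi_l$ be the spectral projections of $\hat X$, and put $k=k(\lambda)$. An element $\Phi(g)=\sum\sigma g\iota$ of $E_\lambda$ has the finite expansion
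$$\Phi(a_t)=\sum_{j\in\mathbb N}c_jz^{k-j},\qquad c_j=\sum\sigma\Pi_{k-j}\iota,\qquad c_0\in H(\nu(\lambda)).$$
Put $\Gamma_j=\Omega_\lambda-(k-j)^2-2\rho(k-j)-C_M$. Lemma 3.1 gives
$$\Gamma_jc_j=\sum_{i=1}^j\big((k-j+i)u_i+F_i\big)c_{j-i}.\tag{4}$$

**Lemma 3.3.** *Let $I_0\subset I_1\subset\cdots$ be subspaces of $H$ with $F_iI_j\subset I_{i+j}$ for all $i,j\geq0$. If $\Phi\in E_\lambda$ and $c_0\in I_0$, then $c_j\in I_j$ for all $j$. In particular, $c_0=0$ implies $\Phi=0$.*

*Proof.* Let $(e_b)$ be a unitary basis of $\mathfrak n$ adapted to the grading, and put $\mathsf N=2\sum e_b^*e_b$. On $V_\lambda$ we have the standard identity
$$\Omega_\lambda=\hat X^2+2\rho\hat X+C_M+\mathsf N.$$
There is no linear term from $\mathfrak m$, because $\mathfrak m$ acts with trace zero on $\mathfrak n\cong\mathfrak q_{\mathbb C}$. Hence, for every polynomial $f$,
$$f(\Gamma_j)c_j=\sum\sigma f(\mathsf N)\Pi_{k-j}\iota.\tag{5}$$
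The kernel of $\mathsf N$ is $V_\lambda^{\mathfrak n}$. So $\mathsf N$ is invertible on the image of $\Pi_{k-j}$ for $j\ge1$. By (5), $c_j=f(\Gamma_j)\Gamma_jc_j$ for some polynomial $f$.

By induction, the right side of (4) lies in $I_j$. Since $F_0=C_M$, the operator $\Gamma_j$ preserves $I_j$. Hence $c_j\in I_j$. For the last assertion take all $I_j=0$. ∎

The *degree* of a nonzero $\Phi\in E$ is the largest exponent of $z$ in $\Phi(a_t)$. By the lemma, a nonzero element of $E_\lambda$ has degree $k(\lambda)$. Components in different $E_\lambda$ of the same degree have their leading coefficients in different blocks, so they cannot cancel.

## 4. Proof of Theorem 1

### 4.1. The filtration by leading coefficients

For $k\in\frac12\mathbb Z$, let $L_k\subset H$ be the space of coefficients of $z^k$ in elements of $E$ of degree at most $k$. By the preceding paragraph,
$$L_k=\bigoplus_{k(\lambda)=k}\{c_0(\Phi):\Phi\in E_\lambda\},\tag{6}$$
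and the summands lie in different blocks. Define
$$H_{\le k}=\sum_{l\le k}L_l,\qquad H_{<k}=\sum_{l<k}L_l,\qquad H^k=(H_{<k})^\perp,\qquad H_k=H_{\le k}\cap H^k.$$
Each of these spaces is the sum of its intersections with the blocks.

The element $m=a_{2\pi/p}$ is central in $M$, and $\Phi(a_{t+2\pi/p})=\tau(m)\Phi(a_t)$. So the coefficient of $z^l$ in any $\Phi\in E$ lies in the $e^{2\pi\mathrm il/p}$-eigenspace of the unitary operator $\tau(m)$ on $H$. In particular $L_k\perp L_l$ unless $k-l\in p\mathbb Z$. Multiplication by $x=(z^p+2+z^{-p})/4$ shows that $L_{k-p}\subset L_k$. Therefore
$$H_k=L_k\ominus L_{k-p}.\tag{7}$$

The function $z^p+z^{-p}$ lies in $E^0$. Its commutator with $\Omega$ is $2p(z^p-z^{-p})\theta$ plus multiplication by an element of $E^0$. Hence $E$ is stable under
$$x(1-x)\partial_x=-\frac{z^p-z^{-p}}{4p}\,\theta.\tag{8}$$

**Lemma 4.1.** *If $\Phi=\sum_{j\in\mathbb N}c_jz^{k-j}$ belongs to $E$, then $c_j\in H_{\le k+(p-1)j}$. Here $c_0$ may be zero.*

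*Proof.* We use induction on $j$, for all $k$ and $\Phi$ at once. The case $j=0$ holds by definition. Since $2p$ is an integer, the element
$$(z^p-z^{-p})\theta\Phi-k(z^p+z^{-p})\Phi$$
of $E$ has the form $\sum_{j\in\mathbb N}c'_jz^{k+p-1-j}$. Its coefficients are
$$c'_{j-1}=-jc_j-(2k-j+2p)c_{j-2p}\qquad(j\ge1),$$
where $c_i=0$ for $i<0$. By induction, both $c'_{j-1}$ and $c_{j-2p}$ lie in $H_{\le k+(p-1)j}$. Hence so does $c_j$. ∎

By Lemma 2.1, the coefficients of elementary functions span $H$. Lemma 4.1 then gives $H_{\le k}=H$ for large $k$. Also $L_k=0$ for $k<0$. So we have orthogonal decompositions
$$H=\bigoplus_kH_k,\qquad H^k=\bigoplus_{l\ge k}H_l.$$

**Lemma 4.2.** *For all $j$ and $k$, we have $F_jH^k\subset H^{k-j}$.*

*Proof.* We first prove, by induction on $j$, that
$$F_jH_{\le k}\subset H_{\le k+(p-1)j}\quad\text{for all }k.\tag{9}$$
For $j=0$ this holds because $C_M$ is scalar on each block. Let $j\ge1$. By (6), it suffices to apply $F_j$ to the leading coefficient $c_0$ of an elementary function of degree $k$. Equation (4) expresses $F_jc_0$ as a linear combination of $c_0,\dots,c_j$ and the vectors $F_ic_{j-i}$ with $0\le i<j$. All of these lie in $H_{\le k+(p-1)j}$, by Lemma 4.1 and induction. This proves (9).

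Lemma 3.2 and (9) give $F_j^*H_{<k-j}\subset H_{<k}$. Now take orthogonal complements. ∎

### 4.2. The polynomial filtration

Let $B\in\operatorname{End}(H)$ act by $k$ on $H_k$. The eigenspace statement preceding (7) shows that $z^{-B}\Phi$ is a Laurent polynomial in $z^p$ for every $\Phi\in E$. For $d\in\mathbb Z$ put
$$\mathcal P_d=\{\Phi\in E:\ z^{-B}\Phi=O(z^{pd})\text{ as }z\to\infty\}.$$
Equivalently, $\Phi\in\mathcal P_d$ if, for each $l$, its coefficient of $z^l$ lies in $H^{l-pd}$. Clearly $E=\bigcup\mathcal P_d$ and $x\mathcal P_d\subset\mathcal P_{d+1}$.

We have $\mathcal P_{-1}=0$. Indeed, an element of $\mathcal P_{-1}$ of degree $k$ would have its leading coefficient in $L_k\cap H^{k+p}=0$.

Lemma 4.2 allows us to apply Lemma 3.3 with $I_j=H^{k-pd-j}$. This gives:

$(*)$ *An elementary function of degree $k$ whose leading coefficient lies in $H^{k-pd}$ belongs to $\mathcal P_d$.*

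It follows that
$$\mathcal P_d=\bigoplus_\lambda(\mathcal P_d\cap E_\lambda).\tag{10}$$
To see this, let $\Phi\in\mathcal P_d$ have degree $k$. The block components of its leading coefficient lie in $H^{k-pd}$. By $(*)$, its elementary components of degree $k$ lie in $\mathcal P_d$. Subtract them and repeat.

Choose a basis $h_1,\dots,h_N$ of $H$, with each $h_i$ in a single $H_{k_i}$ and a single block. By (6) and (7), $h_i$ is the leading coefficient of an elementary function $\Phi_i$ of degree $k_i$. By $(*)$ we have $\Phi_i\in\mathcal P_0$, and
$$\lim_{z\to\infty}z^{-B}\Phi_i\in h_i+H_{<k_i}.$$
These limits form a basis of $H$. So for $\Psi_0=(\Phi_1,\dots,\Phi_N)$ we have
$$z^{-B}\Psi_0=U_\infty+O(z^{-p}),\qquad U_\infty\text{ invertible}.\tag{11}$$
Comparing coefficients of $z^{pd}$ gives $\mathcal P_d=x^d\Psi_0\mathbb C^N\oplus\mathcal P_{d-1}$ for $d\ge0$. Hence $\Psi_0$ is a $\mathbb C[x]$-basis of $E$, and
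$$\mathcal P_d=\{\Psi_0f(x):f\in\mathbb C^N[x],\ \deg f\le d\}.\tag{12}$$

### 4.3. Conclusion

By (10), the $L^2$-orthogonal complement $\mathcal P_d\ominus\mathcal P_{d-1}$ has an orthonormal basis of $N$ elementary functions. Take these as the columns of $\Psi_d$. For $d=0$ this changes $\Psi_0$ only by a constant invertible right factor, so (11) and (12) remain valid. Part (a) follows from (12).

Since $z^{-B}\theta=(\theta+B)z^{-B}$, the operator (8) maps $\mathcal P_0$ into $\mathcal P_1$. With (12), this proves (b). Letting $z\to\infty$ in (1) gives $R=-p^{-1}U_\infty^{-1}BU_\infty$, which is diagonalizable.

For (c), Lemma 2.1 shows that $\Psi_0$ is invertible on $(0,1)$. In the variable $x$,
$$\theta^2+u\theta=-p^2\Big[x(1-x)\partial_x^2+\big(\beta+1-(\alpha+\beta+2)x\big)\partial_x\Big].$$
The product rule and (1) now give $D=-p^{-2}\Psi_0^{-1}\Omega\Psi_0$. Up to a constant, $f\mapsto\Psi_0f$ identifies the $W$-inner product with the $L^2$ inner product on $E$. Since $\Omega$ is symmetric, (c) follows.

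For (d), apply Lemma 2.2 at $a_{\pi/p}$, where $x=\sin^2(ps/2)$. Substitution in (1) gives $S=\frac12U(0)^{-1}JU(0)$. At $e$ we have $1-x=\sin^2(ps/2)$, and the same calculation gives $-(R+S)=\frac12U(0)^{-1}JU(0)$, now with the data belonging to $e$. Finally, Liouville's formula applied to (1) gives
$$\det\Psi_0=\text{const}\cdot x^{\operatorname{tr}S}(1-x)^{-\operatorname{tr}(R+S)}.$$
This proves (d). ∎

When $\tau=\tau'$ is multiplicity free, the blocks are lines and $\Psi_0$ consists of the lowest elementary function for each block. It is then the function of [vPR], up to normalization.

## 5. Proof of Theorem 2

Here $M=SU(2)$ corresponds to the long simple root [HvP, §2]. The $M$-modules $\mathfrak g_{\pm1}$ and $\mathfrak g_{\pm3}$ are irreducible of dimension two, and $\mathfrak g_{\pm2}$ are trivial. For $\lambda=a\varpi_1+b\varpi_2$ we have
$$k(\lambda)=2a+3b,\qquad\dim\nu(\lambda)=b+1.\tag{13}$$
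The module $V=\mathfrak k_{\mathbb C}$ restricts to $M$ as $3+2+2+1$. The block of the three-dimensional type is spanned by the orthogonal projection $P_{\mathfrak m}$ onto $\mathfrak m_{\mathbb C}$.

Suppose that $\Psi$ is a basis of elementary functions satisfying (1). By Lemma 2.1 it is a square matrix with $\det\Psi\not\equiv0$.

**Step 1: a filtration of $H$.** Put $\mathcal L=\Psi\,\mathbb C[[z^{-1}]]^N\subset H((z^{-1}))$. Equations (1) and (8) give $\theta\mathcal L\subset\mathcal L$. The columns of $\Psi$ are eigenfunctions of $\Omega$, so Lemma 3.1 then gives $F\mathcal L\subset\mathcal L$.

The lattice $\mathcal L$ contains $z^{-n}H[[z^{-1}]]$ for large $n$. Being $\theta$-stable, it therefore contains each monomial term of each of its elements. So the spaces $I^l=\{h:hz^l\in\mathcal L\}$ satisfy
$$I^{l+1}\subset I^l,\qquad F_jI^l\subset I^{l-j}.$$
Moreover $E\cap z^{-1}\mathcal L=0$, since a nonzero polynomial in $x$ does not vanish at infinity. Lemma 3.3, with $I_j=I^{k+1-j}$, now gives:

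$(**)$ *A nonzero elementary function of degree $k$ cannot have its leading coefficient in $I^{k+1}$.*

**Step 2: the leading coefficients of $\Psi$ are independent.** Call them $h_i$, and let $k_i$ be the degrees of the columns. Then $h_i\in I^{k_i}$. If there were a nontrivial linear relation, there would be one within a single block. Let $k$ be the least degree that occurs in it. The columns of degree $k$ in this relation lie in one $E_\lambda$. The corresponding combination of them is nonzero and has its leading coefficient in $I^{k+1}$. This contradicts $(**)$.

Consequently, after rescaling, some column $\Phi$ has leading coefficient $c_0=P_{\mathfrak m}$. By (13) its degree $k$ is at least $6$. Its next coefficient $c_1$ lies in $I^{k-1}\subset I^5$. Therefore
$$\Gamma_1c_1\in I^5.\tag{14}$$

**Step 3: computation of $\Gamma_1c_1$.** Let $\operatorname{pr}:\mathfrak g_{\mathbb C}\to\mathfrak k_{\mathbb C}$ be the orthogonal projection. The elementary function $\Phi_{\rm ad}(g)=\operatorname{pr}\operatorname{Ad}(g)|_{\mathfrak k_{\mathbb C}}$ has degree $3$. Its leading coefficient is nonzero and positive semidefinite, with image $\mathfrak d=\operatorname{pr}(\mathfrak g_3)$. Since $\mathfrak d$ is irreducible under $M$, this coefficient is a positive multiple of the orthogonal projection $P_{\mathfrak d}$.

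Let $\kappa$ be the Killing form. The bilinear form $\kappa(\operatorname{pr}v,v')$ on $\mathfrak g_3$ is symmetric and $SU(2)$-invariant, so it is zero. Thus $\mathfrak d$ has no $\mathfrak g_{-3}$-component, and $\mathfrak d\subset\mathfrak g_{-1}\oplus\mathfrak n$. Since $\mathfrak k_{\mathbb C}\cap\mathfrak n=0$, the space $\mathfrak d$ projects isomorphically onto $\mathfrak g_{-1}$.

Let $e_1,e_2$ be a unitary basis of $\mathfrak g_1$. Choose the basis $Y_1,Y_2$ of $\mathfrak d$ with $Y_b-e_b^*\in\mathfrak n$. In the module $V_\lambda$ belonging to $\Phi$, the algebra $\mathfrak n$ kills the image of $\Pi_k$. Hence
$$\mathsf N\Pi_{k-1}=2\sum_{b=1}^2e_b^*\Pi_ke_b=2\sum_{b=1}^2Y_b\Pi_kY_b^*.$$
Equation (5) gives
$$\Gamma_1c_1=2\sum_{b=1}^2\operatorname{ad}(Y_b)\,P_{\mathfrak m}\operatorname{ad}(Y_b)^*.$$
This is a positive semidefinite $M$-map with image $[\mathfrak d,\mathfrak m_{\mathbb C}]=\mathfrak d$. So it is a positive multiple of $P_{\mathfrak d}$.

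By (14), $P_{\mathfrak d}\in I^5\subset I^4$. This contradicts $(**)$ applied to $\Phi_{\rm ad}$. ∎

## 6. Proof of Theorem 3

### 6.1. A dimension count

The use of canonical bases to prove freeness follows Baumann [Ba]. We need only one property. Let $\mathcal U$ be the enveloping algebra generated by the simple root vectors $e_s$ of a complex semisimple Lie algebra. Then $\mathcal U$ has a basis $\mathbf B$ of weight vectors such that every right ideal $e_s^n\mathcal U$ is spanned by a subset of $\mathbf B$ [Lu, Theorem 14.3.2 and §14.4, at $v=1$].

**Lemma 6.1.** *For a simply connected complex semisimple group, let $\eta_1,\dots,\eta_r$ be nonzero dominant weights involving disjoint sets of fundamental weights. Let $0\ne y_i\in V_{\eta_i}$. Put $V_\mu=0$ for nondominant $\mu$, write $\star$ for the Cartan product, and set*
$$q_y(\mu)=\dim\Big(V_\mu\Big/\sum_iy_i\star V_{\mu-\eta_i}\Big).$$
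*Then $\sum_{d\in\mathbb N^r}q_y(\mu-d\cdot\eta)\le\dim V_\mu$.*

*Proof.* For fixed $\mu$, the function $y\mapsto q_y(\mu)$ on $\prod\mathbb P(V_{\eta_i})$ is invariant and upper semicontinuous. By Borel's fixed point theorem, it attains its maximum at the tuple of highest weight lines. So we may assume that every $y_i$ is a highest weight vector.

Let $\ell_\mu\in V_\mu^*$ be the coefficient of the highest weight vector. The map $v\mapsto(w\mapsto\ell_\mu(wv))$ embeds $V_\mu$ in the graded dual of $\mathcal U$. Its image is the annihilator of $\sum_se_s^{\mu_s+1}\mathcal U$, where $\mu=\sum\mu_s\varpi_s$. Since $e_sy_i=0$, multiplication by $y_i$ becomes an inclusion of images, up to a nonzero scalar.

For $b\in\mathbf B$ put $\varepsilon(b)=\sum_s\max\{n:b\in e_s^n\mathcal U\}\,\varpi_s$. The image of $V_\mu$ has as a basis the dual vectors $b^*$ for which $\mu-\varepsilon(b)$ is dominant.

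Call a weight $\zeta$ *reduced* if it is dominant and no $\zeta-\eta_i$ is dominant. Then $q_y(\mu)$ counts the $b$ for which $\mu-\varepsilon(b)$ is reduced. By disjointness, every dominant weight is uniquely a reduced weight plus some $d\cdot\eta$. So the asserted inequality holds, with equality, for this $y$. ∎

### 6.2. Parts (a) and (b)

The product $\mathcal R_\lambda\mathcal R_\mu$ lies in the sum of the $\mathcal R_\zeta$ with $\zeta\preceq\lambda+\mu$ in the dominance order. Its top component is the Cartan product for $G\times G$, since a product of highest weight vectors is nonzero.

Let $\mathcal C_\lambda$ be the orthogonal complement of $\sum_i\phi_i\star\mathcal R_{\lambda-\omega_i}$ in $\mathcal R_\lambda$. It is stable under $K\times K$. Consider the map
$$\bigoplus_{d\in\mathbb N^r}\mathcal C_{\lambda-d\cdot\omega}\longrightarrow\mathcal R_\lambda,\qquad(f_d)\longmapsto\text{the }\mathcal R_\lambda\text{-component of }\sum_d\phi^df_d.$$
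It is onto, by induction on $\lambda$. Apply Lemma 6.1 to $G_{\mathbb C}\times G_{\mathbb C}$ and the vectors $\phi_i\in\mathcal R_{\omega_i}\cong V_{\omega_i}^*\otimes V_{\omega_i}$. Hypothesis (E) provides the disjointness. The lemma shows that the source has dimension at most $\dim\mathcal R_\lambda$, so the map is bijective.

By triangularity, the $\phi_i$ are algebraically independent and multiplication is a $K\times K$-isomorphism
$$\mathbb C[\phi_1,\dots,\phi_r]\otimes\bigoplus_\lambda\mathcal C_\lambda\cong\mathcal R.$$
Tensor with $\operatorname{Hom}(V',V)$ and take invariants. Orthonormal bases of the spaces $(\mathcal C_\lambda\otimes\operatorname{Hom}(V',V))^{K\times K}$ then combine to a basis $\Phi_j\in E_{\lambda_j}$ of $E$ over $\mathbb C[\phi]$. Moreover,
$$\dim E_\lambda=\#\{(j,d):\lambda=\lambda_j+d\cdot\omega\}.\tag{15}$$
For trivial $\tau,\tau'$, equation (15) and (E) show that the constant function is the only basis element. Thus $E^0=\mathbb C[\phi]$. In general the basis is finite by Lemma 2.1.

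Using (15), extend the $\Phi_j$ to an orthonormal basis $\Phi_{d,j}\in E_{\lambda_j+d\cdot\omega}$ of $E$. Expanding these functions in the basis $\Psi_0$ defines the $Q_d$. This proves (a).

For $\Phi\in E$, the identity
$$2\,\nabla\phi_i\cdot\nabla\Phi=\phi_i\Omega\Phi+(\Omega\phi_i)\Phi-\Omega(\phi_i\Phi)$$
shows that $\nabla\phi_i\cdot\nabla\Phi\in E$. Expanding in $\Psi_0$ gives (2). The product and chain rules then give, for polynomial vectors $f$,
$$\Omega\big(\Psi_0f(\phi)\big)=\Psi_0\Big(D_0-2\sum_iA_i\frac{\partial}{\partial\phi_i}+\Lambda_0\Big)f.$$
The entries of $\Psi_0^*\Psi_0$ belong to $E^0$, and positivity follows from Lemma 2.1. Orthogonality and symmetry are inherited from $E$. This proves (b).

### 6.3. Part (c)

Let $(G,K)$ be symmetric. Since $G$ is simply connected, each closed alcove cut out by the singular hyperplanes maps bijectively onto $K\backslash G/K$ [He1, Ch. VII, §8]. Biinvariant functions on $G$ pull back to functions on $\mathfrak a$ that are invariant under the reflections in these hyperplanes. Put $\mathcal D(Z)=\det\Psi_0(\exp Z)$. This is a nonzero exponential sum on $\mathfrak a_{\mathbb C}$.

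**The zeros lie on the singular hyperplanes.** By the Cartan–Helgason theorem, the $\omega_i$ are the fundamental weights of the reduced root system $\pm2\Sigma_*$. Each $\phi_i(\exp Z)$ is a Weyl-invariant exponential sum. Its exponents lie in the weight lattice of that system and in the convex hull of the orbit of $\omega_i$.

The Jacobian of $(\phi_1,\dots,\phi_r)$ is therefore anti-invariant, with exponents in the convex hull of the orbit of $\sum\omega_i$. It is nonzero by algebraic independence. So it is a nonzero multiple of the Weyl denominator $\prod_{\xi\in\Sigma_*}\sin\xi(Z)$.

Along $\exp\mathfrak a$ the gradients $\nabla\phi_i$ are tangent to $\exp\mathfrak a$. By the Jacobian formula, they span $\mathfrak a_{\mathbb C}$ off the complexified singular hyperplanes. On that connected open set, (2) shows that $d\mathcal D$ is $\mathcal D$ times a holomorphic one-form. Hence $\mathcal D$ has no zeros there.

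**The orders of the zeros.** Let $Z\in\mathfrak a$ lie on exactly one singular hyperplane $\xi=\pi l$, and put $a=\exp Z$. We check that $a$ is a wall point.

The slice $\mathfrak s_a$ is the sum of $\mathfrak a$ and the root spaces in $\mathfrak k^\perp$ of the roots $\eta$ with $\eta(Z)\in\pi\mathbb Z$. These roots are all proportional to $\xi$. Thus $(\mathfrak k_a\oplus\mathfrak s_a,\mathfrak k_a)$ is a symmetric pair whose restricted root system has rank one. The identity component of $K_a$ therefore has fixed space $\mathfrak s^0=\ker\xi$, and it is transitive on the unit sphere of the orthogonal complement $\mathfrak s^1$.

The whole group $K_a$ preserves $\mathfrak s^0$. It acts trivially there, because distinct points of a closed alcove lie in distinct double cosets. So the stabilizer of a unit vector of $\mathfrak a\cap\mathfrak s^1$ centralizes $\mathfrak a$ and equals $M$. Hence $a$ is a wall point.

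By Lemma 2.2, $\mathcal D$ vanishes along $\xi=\pi l$ to order exactly $n_{\xi,l}$. The function $|\mathcal D|^2=\det(\Psi_0^*\Psi_0)$ is invariant under the affine reflections, so $n_{\xi,l}$ depends only on $\xi$ and the parity of $l$. Therefore
$$\mathcal D(Z)\Big/\prod_{\xi\in\Sigma_*}\Big(\sin\frac{\xi(Z)}2\Big)^{n_{\xi,0}}\Big(\cos\frac{\xi(Z)}2\Big)^{n_{\xi,1}}$$
is a rational function without zeros or poles on an algebraic torus finitely covering $\exp\mathfrak a_{\mathbb C}$. It is thus a constant times a character, and its modulus is constant for real $Z$. This proves (c). ∎
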